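\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\numberwithin{equation}{section}
\begin{document}
\title{The density of non-semisimple quantum representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the density problem for the representations of braid groups given by unrolled quantum $sl(2,\C)$ at $\exp(\pi\sqrt{-1}/N)$ with irrational colors.
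For every $N\ge3$ and any number of strands, the image in each multiplicity space is Zariski dense in the projective linear group.
For real colors it is dense in the projective unitary group of the invariant form.
The same holds for the Torelli group of a closed surface in the theory of Blanchet, Costantino, Geer and Patureau-Mirand.
Consequently one neglecton makes the spin $1/2$ anyons of $SU(2)_k$ universal by braiding at every level $k\ge1$.
\end{abstract}
\maketitle

M.~Freedman, M.~Larsen and Z.~Wang \cite{FLW} determined the closures of the unitary Jones representations of braid groups.
They are as large as possible with few exceptions, the main ones being the levels $k=1,2,4$, where the images are finite.
This density theorem is the basis of topological quantum computation.
There are similar theorems for other values of the parameter \cite{Marin,Kup1} and for mapping class groups \cite{LW,DGS}.

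At a root of unity the same quantum group also has a continuous family of simple modules $V_\alpha$ of quantum dimension zero.
They give the colored Alexander invariants of Y.~Akutsu, T.~Deguchi and T.~Ohtsuki \cite{ADO} and the non-semisimple quantum field theory of \cite{BCGP}.
Here much less is known about the closures.
Write the root of unity as $\exp(\pi\sqrt{-1}/N)$, so that $k=N-2$.
N.~Geer, A.~Lauda, B.~Patureau-Mirand and J.~Sussan constructed invariant Hermitian forms \cite{GLPS1} and studied density for $N=2$, where one meets the Burau representation \cite{GLPS2}.
For $N=4$, F.~Iulianelli, S.~Kim, Sussan and Lauda \cite{IKSL} discovered that Ising anyons become universal when one strand colored by $V_\alpha$, called a neglecton, is added.
They proved density on one qubit and constructed an entangling gate with small leakage.
M.~Harper and B.-M.~Kohli \cite{HK} have recently given an example of this kind for quantum $sl(2|1)$.
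These works leave open whether universality holds at every level and, more generally, what the closure is on a space with many strands.

We answer both questions for irrational colors.
Let $N\ge3$, color one strand by $V_\alpha$, and color the others by arbitrary simple modules of dimension at least two.
We prove that the pure braid group is Zariski dense in the projective linear group of every multiplicity space (Theorem~\ref{thm:braid}).
There are no exceptional levels and no exceptional numbers of strands.
This covers both the neglecton models and the $R$-matrices of \cite{ADO}.
We deduce the corresponding statement for Torelli groups of genus at least two (Theorem~\ref{thm:surface}), density in the usual topology (Theorem~\ref{thm:real}), and the simulation of quantum circuits with polynomial overhead (Theorem~\ref{thm:universal}).

As in \cite{FLW} we use induction on the number of strands.
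Their proof depends on generators with two eigenvalues, whereas ours may have $N$.
Instead we observe that an irrational color puts a torus in the closure, and we use it to find a matrix of rank one in the Lie algebra.

Section~\ref{sec:pre} fixes the notation.
The case of three strands is settled in \S\ref{sec:three}, and the induction is carried out in \S\ref{sec:braid}.
Closed surfaces are treated in \S\ref{sec:surface}.
The last section concerns real colors and quantum computation.
A calculation with the discrete Fourier transform is left to the appendix.

\section{Preliminaries}\label{sec:pre}
Throughout the paper $N\ge3$.
For $x\in\C$ write $s^x=\exp(\pi\sqrt{-1}x/N)$ and $[x]=(s^x-s^{-x})/(s-s^{-1})$.
Let $N'$ be the order of $s^4$.
Thus $N'=N$ for odd $N$ and $N'=N/2$ for even $N$, and always $N'\ge2$.

The unrolled quantum group has generators $E,F,H$.
We consider its finite-dimensional modules on which $H$ is diagonalizable, and we put $K=s^H$.
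The relations and the coproduct are
\begin{gather*}
HE-EH=2E,\quad HF-FH=-2F,\quad EF-FE=\frac{K-K^{-1}}{s-s^{-1}},\quad E^N=F^N=0,\\
\Delta E=1\otimes E+E\otimes K,\quad
\Delta F=K^{-1}\otimes F+F\otimes1,\quad
\Delta H=H\otimes1+1\otimes H.
\end{gather*}
These modules form a ribbon category with the following properties \cite{CGP}.

A simple module $X$ of highest weight $\lambda$ has a basis $x_j=F^jx_0$, $0\le j\le e$, with $e\le N-1$.
Here $x_j$ has weight $\lambda-2j$, and $Ex_j$ is a non-zero multiple of $x_{j-1}$ for $j\ge1$.
We write $S_e$ for this module when $\lambda=e$.
For $\gamma\notin\Z$, the simple module $V_\gamma$ of highest weight $\gamma+N-1$ has dimension $N$, and its dual is $V_{-\gamma}$.
A module without integral weights is a direct sum of such modules.
In particular
\begin{equation}\label{eq:fusion}
V_\gamma\otimes X\cong\bigoplus_{j=0}^{e}V_{\gamma+\lambda-2j}
\qquad(\gamma,\ \gamma+\lambda\notin\Z).
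\end{equation}
The twist of $V_\gamma$ is $s^{(\gamma^2-(N-1)^2)/2}$.
The central element
\[
\Omega=(s-s^{-1})^2FE+sK+s^{-1}K^{-1}
\]
acts on $V_\gamma$ as $-(s^\gamma+s^{-\gamma})$.

Color strand $0$ by $V_\alpha$.
For $1\le i\le n$, color strand $i$ by a simple module $X_i$ of highest weight $\lambda_i$ and dimension $e_i+1\ge2$.
We call the coloring \emph{irrational} if
\[
\beta_I:=\alpha+\sum_{i\in I}\lambda_i\notin\Q
\qquad\text{for every }I\subset\{1,\dots,n\}.
\]
Non-real values are allowed.
All colorings below are irrational.
The pure braid group $P_{n+1}$ acts on the multiplicity space
\[
\cH_m=\Hom\bigl(V_{\alpha+\lambda_1+\dots+\lambda_n-2m},\
V_\alpha\otimes X_1\otimes\dots\otimes X_n\bigr),
\]
which we identify with a weight space of the kernel of $E$.
Repeated use of \eqref{eq:fusion} gives the \emph{path basis} $\{u_k\}$ of $\cH_m$, indexed by
\[
\Lambda_m=\{k\in\Z^n : 0\le k_i\le e_i,\ k_1+\dots+k_n=m\}.
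\]
Put $k_I=\sum_{i\in I}k_i$.
The values of $k_I$ on $\Lambda_m$ are consecutive integers.
If $\dim\cH_m\ge2$, then $n\ge2$ and $0<m<\sum e_i$, and no coordinate $k_i$ is constant on $\Lambda_m$.

Let $\tau_I\in P_{n+1}$ be the Dehn twist along a curve which encloses exactly the strands in $\{0\}\cup I$.
It is unique up to conjugacy.
It acts diagonalizably on $\cH_m$.
Up to a common factor its eigenvalues are $s^{(\beta_I-2j)^2/2}$, where $j$ runs through the values of $k_I$.
We call $j$ the \emph{height} of the eigenspace, and denote by $\kappa_I$ the operator which multiplies this eigenspace by $j$.
The quotient of the eigenvalues of heights $j+1$ and $j$ is
\begin{equation}\label{eq:ratio}
r_I(j)=s^{4j+2-2\beta_I},\qquad\text{and}\qquad
r_I(j)^N=\exp(-2\pi\sqrt{-1}\beta_I).
\end{equation}
For $I=\{1,\dots,i\}$ we take the round curve, so that $\kappa_Iu_k=k_Iu_k$.

Let $G\subset\GL(\cH_m)$ be the Zariski closure of the group generated by $P_{n+1}$ and the scalars, and let $\g$ be its Lie algebra.

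\begin{lem}\label{lem:torus}
Every $\kappa_I$ belongs to $\g$.
\end{lem}
\begin{proof}
By \eqref{eq:ratio}, $\tau_I^N$ is a scalar multiple of $t^{\kappa_I}$ with $t=\exp(-2\pi\sqrt{-1}\beta_I)$.
The powers of $t$ are Zariski dense in $\C^\times$, because $\beta_I\notin\Q$.
\end{proof}

We need two classical results.
The first goes back to \'E.~Cartan; see \cite{GQS}.

\begin{thm}\label{thm:Cartan}
Suppose that a complex Lie algebra $\g\subset\mathfrak{gl}(A)$ acts irreducibly and contains a matrix of rank one.
Then $[\g,\g]$ is either $\fsl(A)$ or the Lie algebra of a symplectic form on $A$.
\end{thm}

The second is the Goursat--Kolchin--Ribet criterion \cite[\S1.8]{Katz}.
We say that two representations of a group are \emph{positively linked} if they are projectively isomorphic.
They are \emph{negatively linked} if one is projectively isomorphic to the dual of the other.
In dimension two the two notions agree.

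\begin{thm}\label{thm:Goursat}
Let $A_1,\dots,A_r$ be representations of a group $\Gamma$, of dimension at least two, such that $\Gamma$ is Zariski dense in each $\PGL(A_i)$.
If no two of them are linked, then the commutator subgroup of $\Gamma$ is Zariski dense in $\prod_i\SL(A_i)$.
\end{thm}

The eigenvalues of the twists restrict the possible links.

\begin{lem}\label{lem:link}
Let $A$ and $A'$ be multiplicity spaces of $P_{n+1}$, with index sets $\Lambda$ and $\Lambda'$, for colorings whose highest weights agree modulo $2$.
Suppose that they are linked with sign $\varepsilon$.
Then $\Lambda'=v+\varepsilon\Lambda$ for some $v\in\Z^n$, and the link matches height $j$ of $\tau_I$ with height $v_I+\varepsilon j$.
Moreover, if $j$ and $j+1$ are values of $k_I$ on $\Lambda$, then
\begin{equation}\label{eq:link}
r_I(j)=
\begin{cases}
r_I'(v_I+j)&\text{if }\varepsilon=+1,\\
r_I'(v_I-j-1)&\text{if }\varepsilon=-1.
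\end{cases}
\end{equation}
For equal colorings this says that $v_I\equiv0$ and $v_I\equiv2j+1\pmod{N'}$ respectively.
\end{lem}
\begin{proof}
The link matches the eigenspaces of $\tau_I$ and raises the quotients of eigenvalues to the power $\varepsilon$.
The number $\exp(-2\pi\sqrt{-1}\beta_I)$ is the same for both colorings and has infinite order.
So by \eqref{eq:ratio} the heights are matched by a map $j\mapsto c_I+\varepsilon j$.

The path vectors span the joint eigenspaces of the twists with $I=\{1,\dots,i\}$.
Hence they are matched by a map $k\mapsto v+\varepsilon k$.
For arbitrary $I$, comparing the ranges of $k_I$ on $\Lambda$ and $\Lambda'$ gives $c_I=v_I$.
Now \eqref{eq:link} compares the quotients of two consecutive eigenvalues.
\end{proof}

\section{Braids with three strands}\label{sec:three}
Let $n=2$ and $D=\dim\cH_m$, so that $D\le N$.
We assume $D\ge2$.
Using the braiding, we arrange the modules in the order $X_1\otimes V_\alpha\otimes X_2$.
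Then we may take for $\tau_1=\tau_{\{1\}}$ and $\tau_2=\tau_{\{2\}}$ the full twists of the first two and of the last two factors.
Together with the center, which acts by scalars, they generate $P_3$.

Let $\Omega_1$ and $\Omega_2$ be the actions of $\Omega$ on these two pairs of factors, and abbreviate $\beta_{\{i\}}$, $\kappa_{\{i\}}$ to $\beta_i$, $\kappa_i$.
On the line of height $j$, the operator $\Omega_i$ has the eigenvalue
\begin{equation}\label{eq:Casimir}
-\bigl(s^{\beta_i-2j}+s^{2j-\beta_i}\bigr).
\end{equation}
These $D$ numbers are distinct, since $D\le N$ and $\beta_i\notin\Q$.
Therefore $\tau_i$, $\kappa_i$ and $\Omega_i$ generate the same unital associative algebra.

The next lemma is a familiar feature of $6j$-symbols, related to the Askey--Wilson algebra \cite{Zhedanov} and to Leonard pairs \cite{Terwilliger}.
We give a proof which is valid at a root of unity.

\begin{lem}\label{lem:tri}
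In an eigenbasis of $\tau_1$ ordered by height, $\Omega_2$ is tridiagonal, and all its entries next to the diagonal are non-zero.
This basis is orthogonal for a non-degenerate symmetric bilinear form, and $\g$ is closed under taking adjoints for this form.
\end{lem}
\begin{proof}
The assignment $E\mapsto KF$, $F\mapsto EK^{-1}$, $H\mapsto H$ is an involutive anti-automorphism which respects $\Delta$ and fixes $\Omega$.
Each simple module has a non-degenerate symmetric form for which this map is the adjoint.
Hence so does $T=X_1\otimes V_\alpha\otimes X_2$.
We have $\ker E=(FT)^\perp$, and $T=\ker E\oplus FT$ because $T$ is semisimple.
So the form is non-degenerate on $\cH_m$.

The operators $\Omega_1$ and $\Omega_2$ are self-adjoint.
Thus the eigenbasis is orthogonal, and $\tau_1$ and $\tau_2$ are self-adjoint.
It follows that $G$ and $\g$ are closed under adjoints.

Let $X$ be simple and $M$ be any module.
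If $\sum x_j\otimes w_j\in X\otimes M$ is non-zero and killed by $E$, then $w_0\ne0$.
Indeed, if the least $j$ with $w_j\ne0$ were positive, nothing could cancel $Ex_j\otimes Kw_j$.

Write $y_j$ and $z_j$ for the standard bases of $V_\alpha$ and $X_2$.
Let $\pi:\cH_m\to V_\alpha\otimes X_2$ take the coefficient of the highest weight vector of $X_1$.
It commutes with $\Omega_2$.
Let $u_j$ be the eigenvector of $\tau_1$ of height $j$.
It lies in $W\otimes X_2$, where $W\cong V_{\beta_1-2j}$ is a summand of $X_1\otimes V_\alpha$.
Applying the last paragraph to $u_j$ and to the highest weight vector of $W$, we get
\[
\pi(u_j)\in\C^\times y_j\otimes z_{m-j}+\sum_{l>j}\C\,y_l\otimes z_{m-l}.
\]
Apart from diagonal terms, $\Delta\Omega$ is a non-zero multiple of $K^{-1}E\otimes FK+F\otimes E$.
Hence, whenever $j-1$ is also a height,
\[
\Omega_2u_j\in\C^\times u_{j-1}+\sum_{l\ge j}\C\,u_l.
\]
Self-adjointness gives the assertion on the other side of the diagonal.
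\end{proof}

We note two consequences.
First, a subspace invariant under $\kappa_1$ and $\kappa_2$ is spanned by basis vectors and is invariant under $\Omega_2$.
So $\kappa_1$ and $\kappa_2$ act irreducibly.
Second, for a polynomial $p$ of degree $d\le D-1$, all entries of $p(\Omega_2)$ at distance $d$ from the diagonal are non-zero.

\begin{lem}\label{lem:rankone}
The Lie algebra $\g$ contains a matrix of rank one.
\end{lem}
\begin{proof}
Number the basis as $u_0,\dots,u_{D-1}$.
Since $\kappa_1\in\g$, we have $\g=\bigoplus_d\g_d$, where $\g_d$ is supported on the entries $(a+d,a)$.

\medskip\noindent
{\bf Case 1 ($D=N$).}\quad
Write $\kappa_2=p(\Omega_2)$ with $\deg p\le N-1$.
By \eqref{eq:Casimir} and Lemma~\ref{lem:Fourier}, applied with $z=s^{\beta_2}$ and $\zeta=s^{-2}$, the degree is $N-1$.
So the component of $\kappa_2$ in $\g_{N-1}$ is non-zero, and it has only one entry.

\medskip\noindent
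{\bf Case 2 ($D<N$).}\quad
By \eqref{eq:ratio}, conjugation by $\tau_1$ multiplies the entry $(a+1,a)$ by a constant times $s^{4a}$.
Hence $\g_1$ splits according to the class of $a$ modulo $N'$.

We claim that for $1\le b<\min(D,N')$ some element of $\g$ has a non-zero entry $(b,b-1)$.
We use induction on $b$.
By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, $u_0$ generates $\cH_m$ under $\bigoplus_{d>0}\g_d$.
So there are $y\in\g$ and $a<b$ with $y_{b,a}\ne0$.
Choose them with $a$ maximal, and suppose that $a\le b-2$.

By the induction hypothesis, the splitting of $\g_1$ and closure under adjoints, there is $x\in\g_{-1}$ with $x_{a,a+1}\ne0$ whose non-zero rows are all congruent to $a$ modulo $N'$.
Row $b$ of $x$ vanishes, since $0<b-a<N'$.
Therefore
\[
(yx-xy)_{b,a+1}=y_{b,a}x_{a,a+1}\ne0.
\]
This contradicts the choice of $a$ and proves the claim.

Now take $b=\max(1,D-N')$, which is allowed because $D<2N'$.
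No other integer in $[0,D-2]$ is congruent to $b-1$ modulo $N'$.
So $\g_1$ contains the matrix unit at $(b,b-1)$.
\end{proof}

\begin{lem}\label{lem:dualthree}
Two multiplicity spaces of dimension at least three for the same coloring of three strands are not negatively linked.
This includes the case where they are equal.
\end{lem}
\begin{proof}
A negative link between $A$ and $A'$ gives an anti-isomorphism $\Phi:\End(A)\to\End(A')$.
By Lemma~\ref{lem:link} it carries the spectral projections of each $\tau_i$ to those of $\tau_i$ in the reverse order.
So $\Phi$ preserves tridiagonal matrices, and it preserves the algebra generated by $\Omega_2$.
The tridiagonal elements of this algebra are spanned by $1$ and $\Omega_2$.
Hence $\Phi(\Omega_2)=a\Omega_2+b$ with $a\ne0$.

The eigenvalues \eqref{eq:Casimir} of heights $j+1$ and $j$ differ by $(s-s^{-1})^2[\beta_2-2j-1]$.
Choose three heights $j-1,j,j+1$ in $A$, and put $x=\beta_2-2j$ and $y=\beta_2-2(v_2-j)$.
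Comparing the quotients of consecutive differences, we find
\[
\frac{[x-1]}{[x+1]}=\frac{[y+1]}{[y-1]}.
\]
But $[x+1][y+1]-[x-1][y-1]=[2][x+y]$.
This is not zero, since $N\ge3$ and $x+y\notin\Q$.
\end{proof}

\begin{prop}\label{prop:three}
For $n=2$ we have $G=\GL(\cH_m)$.
\end{prop}
\begin{proof}
Theorem~\ref{thm:Cartan} applies by Lemma~\ref{lem:rankone}.
If $[\g,\g]\ne\fsl(\cH_m)$, then $D\ge4$ and $[\g,\g]$ is symplectic.
The group $P_3$ normalizes $[\g,\g]$, so it preserves the symplectic form up to scalars.
Then $\cH_m$ is negatively linked to itself, contrary to Lemma~\ref{lem:dualthree}.
\end{proof}

\section{The closure of the pure braid group}\label{sec:braid}
We now allow any $n$.
For the induction we need irreducibility and the absence of links.

\begin{lem}\label{lem:irreducible}
The Lie algebra $\g$ acts irreducibly on $\cH_m$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:torus} an invariant subspace $W$ is spanned by path vectors.
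Fix $i$ and all coordinates of $k$ except $k_i$ and $k_{i+1}$.
The corresponding path vectors span a multiplicity space of $V_\gamma\otimes X_i\otimes X_{i+1}$ for an irrational coloring.

Replace the strand $V_\gamma$ by the parallel strands $0,\dots,i-1$.
The two twists of \S\ref{sec:three} become twists $\tau_I$ with $I=\{1,\dots,i\}$ and $I=\{1,\dots,i-1,i+1\}$.
Their height operators lie in $\g$, preserve this subspace, and act irreducibly on it.
So the set of $k$ with $u_k\in W$ is closed under moving a unit between adjacent coordinates inside $\Lambda_m$.
These moves connect $\Lambda_m$: moving units to the left as long as possible always ends at the same point.
\end{proof}

\begin{lem}\label{lem:dual}
Two multiplicity spaces of dimension at least three for the same coloring, possibly equal, are not negatively linked.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:dualthree} we may assume $n\ge3$.
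Let the first space be $\cH_m$, and put $e=e_1+e_2+e_3$.
Since $0<m<\sum e_i$, we can fix $k_4,\dots,k_n$ so that $d=m-\sum_{i\ge4}k_i$ satisfies $1\le d\le e-1$.

Suppose that $d\le e-2$.
Choose $0\le j_i<e_i$ with $j_1+j_2+j_3=d-1$.
Raising any one of $j_1,j_2,j_3$ by one gives a point of $\Lambda_m$.
Lemma~\ref{lem:link}, for $I=\{1\},\{2\},\{1,2\}$, yields
\[
v_1\equiv2j_1+1,\quad v_2\equiv2j_2+1,\quad
v_1+v_2\equiv2j_1+2j_2+1\pmod{N'}.
\]
If $d=e-1$, we lower any one of $e_1,e_2,e_3$ by one instead, and obtain
\[
v_1\equiv2e_1-1,\quad v_2\equiv2e_2-1,\quad
v_1+v_2\equiv2e_1+2e_2-1\pmod{N'}.
\]
Both systems are impossible because $N'\ge2$.
\end{proof}

\begin{thm}\label{thm:braid}
For every $N\ge3$, every irrational coloring and every non-zero multiplicity space $\cH_m$, the image of $P_{n+1}$ is Zariski dense in $\PGL(\cH_m)$.
\end{thm}
\begin{proof}
We may assume $\dim\cH_m\ge2$.
By Proposition~\ref{prop:three} we may also assume that $n\ge3$ and that the theorem holds for $n-1$.
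After conjugating by a braid, we can arrange that $e_n\le e_i$ for all $i$.

Under the subgroup $P_n$ which does not involve the last strand, $\cH_m$ is a direct sum of multiplicity spaces $A_l$ of $V_\alpha\otimes X_1\otimes\dots\otimes X_{n-1}$, where $m-e_n\le l\le m$.
At least one of them has dimension two or more, since $n\ge3$ and $0<m<\sum e_i$.
We claim that no two such summands are linked.

By Lemma~\ref{lem:dual} it suffices to exclude a positive link between $A_l$ and $A_{l'}$ with $l<l'$.
For $i<n$ let $M_i$ be the sum of the $e_j$ with $j<n$ and $j\ne i$.
On the index set of $A_l$, the coordinate $k_i$ runs from $\max(0,l-M_i)$ to $\min(e_i,l)$.
Both ends are non-decreasing in $l$.
So the numbers $v_i$ of Lemma~\ref{lem:link} are non-negative multiples of $N'$.
Their sum is $l'-l\le e_n<N$.
Hence $N=2N'$, and $v_i=l'-l=N'$ for one index $i$.

For this $i$, both ends of the range rise by $l'-l$.
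This requires $l\ge M_i$ and $l'\le e_i$.
Since $M_i\ge e_n\ge N'$, we get $e_i\ge2N'=N$, which is false.
The claim follows.

By Theorem~\ref{thm:Goursat}, $\g$ contains $\bigoplus_l\fsl(A_l)$, and so it contains a matrix of rank one.
We apply Lemma~\ref{lem:irreducible} and Theorem~\ref{thm:Cartan}.
The symplectic case is excluded by Lemma~\ref{lem:dual}, as in Proposition~\ref{prop:three}.
\end{proof}

Two special colorings deserve a separate statement.

\begin{cor}
Let $N\ge3$ and $\alpha\in\C\setminus\Q$.
The pure braid group is Zariski dense in the projective linear group of every multiplicity space of
\begin{enumerate}
\item[1)] the Akutsu--Deguchi--Ohtsuki representation $V_\alpha^{\otimes(n+1)}$;
\item[2)] the neglecton model $V_\alpha\otimes S_e^{\otimes n}$, for any $1\le e\le N-1$.
\end{enumerate}
\end{cor}

\begin{rem}
The bound $N\ge3$ is sharp.
For $N=2$ the multiplicity spaces in 1) are, up to characters, the exterior powers of the reduced Burau representation.
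\end{rem}

\section{Torelli groups of closed surfaces}\label{sec:surface}
In this section $N$ is not divisible by $4$, as is required in \cite{BCGP}.
Then $N'$ is odd.
Let $\Sigma$ be a closed connected oriented surface of genus $g\ge2$.
We call a class $\omega\in H^1(\Sigma;\C/2\Z)$ \emph{irrational} if $\omega(c)\notin\Q/2\Z$ for every non-zero $c\in H_1(\Sigma;\Z)$.

We recall what we need from \cite[\S\S4--6]{BCGP}; see also \cite{DeRenzi}.
There is a finite-dimensional state space $\cV=\cV(\Sigma,\omega)$, the degree zero part of the graded theory.
The Torelli group acts projectively on it.
Colored ribbon graphs in a handlebody which are compatible with $\omega$ represent vectors of $\cV$, and the relations of the ribbon category hold inside any ball.
A mapping class acts by changing the identification of the boundary.

Let $c_1,\dots,c_g$ be a cut system, that is, a family of disjoint simple closed curves with connected complement.
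In the handlebody where they bound disks, take the graph with one coupon and one edge through each disk.
Its colorings give a decomposition
\begin{equation}\label{eq:cut}
\begin{gathered}
\cV=\bigoplus_a\cH(a),\\
\cH(a)=\Hom\bigl(V_{a_g},\
V_{a_g}\otimes V_{a_1}\otimes V_{-a_1}\otimes\dots\otimes V_{a_{g-1}}\otimes V_{-a_{g-1}}\bigr).
\end{gathered}
\end{equation}
Here $a_i$ runs through representatives modulo $2N'$ of the numbers with $a_i+N-1\equiv\omega(c_i)\pmod2$.

A curve $c$ colored by $S_2$ defines an operator $Z(c)$ on $\cV$.
If $c$ bounds a disk which meets the graph once, in an edge colored by $V_\gamma$, then $Z(c)$ multiplies the vector by $s^{2\gamma}+1+s^{-2\gamma}$.
For irrational $\omega$ it follows that the summands of \eqref{eq:cut} are the joint eigenspaces of $Z(c_1),\dots,Z(c_g)$.

For such $\omega$, the space $\cH(a)$ is the multiplicity space with $n=2g-2$ and $m=(g-1)(N-1)$ for an irrational coloring.
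On its index set each coordinate takes all the values $0,\dots,N-1$.
In particular $\dim\cH(a)\ge3$.

Let $\g_\Sigma$ be the Lie algebra of the Zariski closure of the group generated by the Torelli group and the scalars in $\GL(\cV)$.

\begin{lem}\label{lem:blocks}
If $\omega$ is irrational, then $\g_\Sigma\supset\bigoplus_a\fsl(\cH(a))$ for every cut system.
\end{lem}
\begin{proof}
Cutting $\Sigma$ along the $c_i$ gives a sphere with $2g$ holes.
Its mapping class group is $P_{2g-1}\times\Z^{2g-1}$.
This group is generated by twists along curves whose algebraic intersection numbers in $\Sigma$ vanish.
These twists commute on $H_1(\Sigma)$, so $[P_{2g-1},P_{2g-1}]$ maps to the Torelli group.
Its elements extend over the handlebody and braid the edges at the coupon.
They therefore act on \eqref{eq:cut} by the sum of the braid representations, up to a common scalar.

By Theorems~\ref{thm:braid} and~\ref{thm:Goursat}, it remains to show that distinct summands $\cH(a)$ and $\cH(a')$ are not linked.
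For a negative link, \eqref{eq:link} with $I=\{1\}$ and $j=0,1$ would give $s^8=1$.
This is false for our $N$.

For a positive link we have $v=0$, because the index sets are equal.
Write $a'=a+2b$ with $b\in\Z^g$.
Applying \eqref{eq:link} to the strands colored by $V_{a_i}$ and $V_{-a_i}$, we obtain $b_g\pm b_i\equiv0\pmod{N'}$ for all $i<g$.
As $N'$ is odd, $b\equiv0\pmod{N'}$, and so $a=a'$.
\end{proof}

\begin{thm}\label{thm:surface}
Let $N\ge3$ be not divisible by $4$, let $g\ge2$, and let $\omega$ be irrational.
Then the Torelli group is Zariski dense in $\PGL(\cV(\Sigma,\omega))$.
\end{thm}
\begin{proof}
Let $W\ne0$ be invariant under $\g_\Sigma$.
By Lemma~\ref{lem:blocks} it is a sum of summands of \eqref{eq:cut}, for every cut system.
Suppose that $\cH(a)\subset W$ and that $a'$ differs from $a$ only in the first entry.

Let $c$ be the round curve around the strands $V_{a_g}$ and $V_{a_1}$.
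It bounds a pair of pants together with $c_1$ and $c_g$, so $c,c_2,\dots,c_g$ is again a cut system.
The path vector $u_k\in\cH(a)$ passes through the disk bounded by $c$ with the color $a_g+a_1+N-1-2k_1$.
This color takes every possible value modulo $2N'$ as $k_1$ varies.
Hence one summand for the new cut system meets both $\cH(a)$ and $\cH(a')$ non-trivially.
It lies in $W$, and therefore $\cH(a')\subset W$.

By renumbering the curves we can change any entry of $a$ in this way.
So $W=\cV$, and Theorem~\ref{thm:Cartan} applies to $\g_\Sigma$.
As a module over one algebra $\fsl(\cH(a))$, the space $\cV$ is the sum of the standard module and trivial ones.
This is not self-dual, because $\dim\cH(a)\ge3$.
Thus the symplectic case does not occur.
\end{proof}

\section{Unitary groups and quantum computation}\label{sec:unitary}
We now take \emph{real} colors, meaning modules $S_e$ and $V_\gamma$ with $\gamma$ real, and real classes $\omega$.
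By \cite{GLPS1} these modules belong to a Hermitian ribbon category.
So $\cH_m$ has a non-degenerate Hermitian form preserved by pure braids, and the same is true of $\cV(\Sigma,\omega)$ and the Torelli group.
The forms are in general indefinite.
We denote their projective unitary groups by $\PU$; these groups are connected.

We normalize the inclusions $f$ in \eqref{eq:fusion} by $f^\dagger f=\pm1$.
Then the path basis is orthogonal, and its vectors have norm $\pm1$.

\begin{lem}\label{lem:real}
Let $\Gamma\subset\prod_i\PU(A_i)$ be Zariski dense in $\prod_i\PGL(A_i)$.
If the closure of $\Gamma$ contains a one-parameter subgroup which is non-trivial in every factor, then $\Gamma$ is dense in $\prod_i\PU(A_i)$.
\end{lem}
\begin{proof}
The complexified Lie algebra of the closure is normalized by $\Gamma$.
So it is an ideal of $\bigoplus_i\fsl(A_i)$.
It has a non-zero projection to every factor, and hence it is the whole algebra.
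\end{proof}

\begin{thm}\label{thm:real}
For real irrational data, the groups of Theorems~\ref{thm:braid} and~\ref{thm:surface} are dense in $\PU(\cH_m)$ and $\PU(\cV(\Sigma,\omega))$ in the usual topology.
\end{thm}
\begin{proof}
The powers of $\tau_{\{1\}}^N$ are dense in the circle $\{t^{\kappa_{\{1\}}}:|t|=1\}$.
This circle is non-trivial in $\PU(\cH_m)$ when $\dim\cH_m\ge2$, which proves the first assertion.

The same circle acts on all summands of \eqref{eq:cut} at once.
So $P_{2g-1}$ is dense in $\prod_a\PU(\cH(a))$, and its commutator subgroup is dense in $\prod_a\mathrm{SU}(\cH(a))$.
Thus the closure of the Torelli group has positive dimension, and Lemma~\ref{lem:real} applies again.
\end{proof}

Finally we consider the encoding of \cite{IKSL} at an arbitrary level.
Let $\alpha$ be real and irrational.
In $\Hom(V_\alpha,V_\alpha\otimes S_1^{\otimes2n})$, let $Q_n$ be the span of the path vectors with $k_{2i-1}+k_{2i}=1$ for all $i$.
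The path basis identifies $Q_n$ with the space $(\C^2)^{\otimes n}$ of $n$ qubits.

\begin{lem}
If $1<\alpha<N-1$, the Hermitian form is definite on $Q_n$.
\end{lem}
\begin{proof}
Norms are multiplicative along paths, so we may take $n=1$.
The braiding of $S_1\otimes S_1=S_2\oplus S_0$ is $\sigma=s^{1/2}\bigl(1-(1+s^{-2})\Pi\bigr)$, where $\Pi$ is the self-adjoint projection to $S_0$.
On $Q_1$ the twist $\tau_1$ is proportional to $\operatorname{diag}(s^\alpha,s^{-\alpha})$.

The braid $(\sigma\tau_1)^2$ is central and acts as a scalar.
On the other hand $\sigma\tau_1$ is not a scalar, by irreducibility.
So its trace vanishes.
Together with $\Pi_{00}+\Pi_{11}=1$, this gives
\[
\Pi_{00}=\frac{[\alpha+1]}{[2][\alpha]},\qquad
\Pi_{11}=\frac{[\alpha-1]}{[2][\alpha]}.
\]
Hence $\Pi_{01}\Pi_{10}=\Pi_{00}\Pi_{11}>0$.
Since $\Pi$ is self-adjoint, the norms of the two path vectors have the same sign.
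\end{proof}

By Theorem~\ref{thm:real}, any unitary operator of $Q_n$, extended by the identity of $Q_n^\perp$, is a limit of braids up to phases.
To bound the length of the braids we must control the leakage out of $Q_n$, because later gates may amplify it.
Let $\|\cdot\|$ be the Euclidean norm for which the path basis is orthonormal.

\begin{thm}\label{thm:universal}
Fix $N\ge3$ and an irrational $\alpha$ with $1<\alpha<N-1$.
Let $U$ be a product of $L$ unitary gates on adjacent qubits of $Q_n$, and let $0<\epsilon<1$.
Then there are a pure braid $B$, of length polynomial in $n$, $L$ and $\log(1/\epsilon)$, and a number $c$ with $|c|=1$, such that
\[
\|cB\xi-U\xi\|\le\epsilon\|\xi\|\qquad\text{for all }\xi\in Q_n.
\]
\end{thm}
\begin{proof}
For a gate on two adjacent qubits we use a braid in $P_5$.
Its last four strands are those of the two qubits, and its strand $0$ is replaced by all the strands to their left.
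This replacement multiplies the length by $O(n)$.

In the path basis such a braid is block diagonal.
The blocks are multiplicity spaces of $V_\gamma\otimes S_1^{\otimes4}$ with $\gamma\in\alpha+2\Z$.
Adding $2N$ to $\gamma$ tensors $V_\gamma$ with a one-dimensional module whose double braiding with $S_1$ is trivial.
So, up to phases of the basis vectors, there are finitely many kinds of blocks, independently of $n$.
The space $Q_n$ lies in the sum of the blocks of the single kind $A=\Hom(V_\alpha,V_\alpha\otimes S_1^{\otimes4})$.

Among the kinds of dimension at least two, choose one from each class of linked ones, and include $A$ in the choice.
By Theorems~\ref{thm:braid} and~\ref{thm:Goursat} and Lemma~\ref{lem:real}, $P_5$ is dense in the product $\mathcal G$ of their projective unitary groups.
A gate determines an element of $\mathcal G$: it acts by the gate on $Q_2\subset A$, and trivially on $Q_2^\perp$ and in the other factors.
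These elements form a compact set.

We use the Solovay--Kitaev theorem for connected Lie groups with perfect Lie algebra \cite{Kup2}.
It says that a finite symmetric set generating a dense subgroup approximates every element of a given compact set within $\delta$, by a word of length polynomial in $\log(1/\delta)$.
So for each gate $U_j$ we find such a word $B_j$ and a phase $c_j$ with $\|(c_jB_j-U_j)|_{Q_n}\|\le\delta$.
The image of $B_j$ stays in a fixed compact subset of $\mathcal G$.

The projective action on every block is a continuous function on $\mathcal G$, and the determinant of every block has absolute value one.
Hence $\|B_j\|\le C$ on the whole space, with $C\ge1$ depending only on $N$ and $\alpha$.
Put $B_j'=c_jB_j$.
On $Q_n$ we have
\[
B_L'\cdots B_1'-U_L\cdots U_1
=\sum_{j=1}^{L}B_L'\cdots B_{j+1}'(B_j'-U_j)U_{j-1}\cdots U_1,
\]
and the right hand side has norm at most $LC^L\delta$.
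Taking $\delta=\epsilon/(LC^L)$ gives the theorem.
\end{proof}

\begin{rem}
The theorem includes $N=3,4,6$, where the anyons $S_1$ alone have finite braid images in the semisimple theory.
Irrationality enters through Lemma~\ref{lem:torus} and the comparison of eigenvalues, and we make no assertion about rational colors.
\end{rem}

\appendix
\section{A Fourier calculation}
Here we prove the interpolation result used in Lemma~\ref{lem:rankone}.

\begin{lem}\label{lem:Fourier}
Let $\zeta$ be a primitive $N$-th root of unity, and let $z\in\C^\times$ satisfy $z^2\ne-\zeta$.
If a polynomial $p$ satisfies $p(-z\zeta^j-z^{-1}\zeta^{-j})=j$ for $j=0,\dots,N-1$, then $\deg p\ge N-1$.
\end{lem}
\begin{proof}
If $\deg p\le N-2$, there are constants $a_0,\dots,a_{N-2}$ with
\[
j=\sum_{|l|\le N-2}a_{|l|}z^l\zeta^{lj}\qquad(0\le j\le N-1).
\]
Multiply by $\zeta^{\mp j}$ and sum over $j$.
Only $l=\pm1$ survives on the right.
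Since $\sum_{j=0}^{N-1}j\eta^j=N/(\eta-1)$ for every $N$-th root of unity $\eta\ne1$, we obtain
\[
a_1z=\frac1{\zeta^{-1}-1},\qquad a_1z^{-1}=\frac1{\zeta-1}.
\]
Dividing the first equation by the second gives $z^2=-\zeta$, a contradiction.
\end{proof}

\end{document}
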